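\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bw}{{\textstyle\bigwedge}}

\title{Images of Rational Maps of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binglin Li found the multi-degree and the Hilbert polynomial of the closure of the image of a projective space under any collection of linear projections, and showed that this closure is Cohen--Macaulay. We extend all three statements to every Grassmannian, projected from an arbitrary arrangement of sub-Grassmannians. We then decide what survives when one maps instead to the Grassmannians of quotient spaces. In characteristic zero, the closure of the image of $\Gr(k,N)$ is Cohen--Macaulay for every arrangement exactly when $k\in\{1,N-2,N-1\}$ or $(k,N)=(2,5)$.
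\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Result}
Let $V$ be an $N$-dimensional vector space over an algebraically closed field $K$, of characteristic zero unless we say otherwise. Fix $1\le k<N$, put $G=\Gr(k,V)$, and let $V_1,\dots,V_n$ be proper subspaces of $V$, called the centers. There are two natural rational maps
\[
f:\ G\dashrightarrow\prod_{i=1}^n\PP\big(\bw^kV/\bw^kV_i\big),
\qquad
g:\ G\dashrightarrow\prod_{i=1}^n\Gr(k,V/V_i).
\]
The first projects the Pl\"ucker embedding from the sub-Grassmannians $\Gr(k,V_i)$. The second sends $L$ to the spaces $(L+V_i)/V_i$, and requires $\dim V_i\le N-k$. Let $X_k=X_k(V_1,\dots,V_n)$ and $M_k=M_k(V_1,\dots,V_n)$ be the closures of their images. Degrees on $M_k$ refer to the Pl\"ucker embeddings. For $k=1$ both varieties are the one studied by Li \cite{Li}.

For $F\subset[n]$ and $a\in\NN^n$, write $r(F)=\codim\bigcap_{i\in F}V_i$, $a(F)=\sum_{i\in F}a_i$ and $|a|=a([n])$. A \emph{chain} $\sigma$ is a sequence $\emptyset\ne F_1\subsetneq\dots\subsetneq F_\ell=[n]$, and its sign is $\varepsilon(\sigma)=(-1)^{n-\ell}$. A \emph{lattice word} is a word in which every prefix has at least as many letters $i$ as letters $i+1$, for all $i$. We use two counts.
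\begin{itemize}
\item $T_\sigma(a)$ is the number of semistandard tableaux with $k$ rows of length $|a|$ and entries in $[N]$ that have, for every $j$, at least $a(F_j)$ entries $\le r(F_j)$.
\item $\Lambda_\sigma(m)$ is the number of lattice words with $N-k$ copies of each of the letters $1,\dots,k$ such that, for every $j$, the first $m(F_j)$ letters do not contain $(12\cdots k)^{r(F_j)}$ as a subsequence.
\end{itemize}

\begin{thm}\label{A}
Let $k$ and $V_1,\dots,V_n$ be arbitrary.
\begin{enumerate}
\item[(a)] The variety $X_k$ and its multigraded coordinate ring have rational singularities. In particular both are normal and Cohen--Macaulay.
\item[(b)] At every $a\in\NN^n$, the Hilbert function and the Hilbert polynomial of $X_k$ are equal to $\sum_\sigma\varepsilon(\sigma)T_\sigma(a)$.
\item[(c)] If $k\ge2$ and the $V_i$ are not all the same hyperplane, then $\dim X_k=k(N-k)$, and the multi-degree at $m$, where $|m|=k(N-k)$, is $\sum_\sigma\varepsilon(\sigma)\Lambda_\sigma(m)$.
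\item[(d)] If $\bigcap_iV_i=0$, then in every characteristic $X_k$ is normal and Cohen--Macaulay, and its Hilbert polynomial and multi-degree are given by {\rm(b)} and {\rm(c)}.
\end{enumerate}
\end{thm}

The hypothesis in (d) is the one made in \cite{Li}. In the case of a single hyperplane, excluded in (c), $X_k$ is just $\Gr(k-1,V_1)$.

Theorem \ref{A} also covers $M_k$, for every $k$, when all $\dim V_i\le1$. Indeed, if $\dim V_i=1$ then $\bw^k(V/V_i)\cong\bw^{N-k}V^*/\bw^{N-k}V_i^\perp$. So $L\mapsto L^\perp$ turns $g$ into the map $f$ for $\Gr(N-k,V^*)$ and the hyperplanes $V_i^\perp$. A zero center is to be replaced by the zero subspace of $V^*$.

One would like the same theorem for $M_k$ with arbitrary centers. This is false, and we can say exactly where it fails.

\begin{thm}\label{B}
Fix $k$ and $N$.
\begin{enumerate}
\item[(a)] If $k\in\{1,N-2,N-1\}$ or $(k,N)=(2,5)$, then $M_k$ has rational singularities for every arrangement. In all other cases there is an arrangement for which $M_k$ is neither normal nor Cohen--Macaulay.
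\item[(b)] The multi-degree of $M_k$ is always determined by the dimensions of the subspaces obtained from the $V_i$ by sums and intersections if and only if $k\in\{1,N-2,N-1\}$.
\end{enumerate}
\end{thm}

One can also bound the dimension of the centers by $d$ and let $N$ vary. Then $M_k$ is always Cohen--Macaulay if $\min(k,d)=1$, and we give counterexamples whenever $k,d\ge2$ and $k+d\ge5$. For $k=d=2$ we settle only $N\le5$.

\subsection*{Background and Motivation}
Li proved that $X_1$ is multiplicity-free, that is, all its multi-degrees are $0$ or $1$. By Brion's theorem \cite{Br}, such a variety is normal and Cohen--Macaulay, and has rational singularities in characteristic zero. Later work on $X_1$ includes its ideal \cite{CDG}, its Hilbert function \cite{CT}, and its $F$-rationality \cite{La}. We claim nothing new for $k=1$. For $k\ge2$ the varieties are in general not multiplicity-free, so Brion's theorem does not apply to them.

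The varieties $M_k$ come from computer vision. For $k=2$, $N=4$ and point centers, $M_k$ is the line multiview variety. Breiding, Rydell, Shehu and Torres \cite{BRST} found its multi-degree for general centers. Breiding, Duff, Gustafsson, Rydell and Shehu \cite{BDGRS} proved it Cohen--Macaulay when no four centers are collinear. Theorem \ref{A} removes these hypotheses. Rydell \cite{Ry} introduced $M_k$ in general and extended the dimension formula of Li's theorem to it. The present paper treats the remaining assertions of that theorem.

Several tools are borrowed. The ideals $I^a$ of Section 2 were studied by Derksen \cite{De}. He showed that their $GL_k$-characters depend only on the function $r$, using a complex of ideals and the regularity theorem of Conca and Herzog \cite{CH}. Our Proposition \ref{complex} is proved in the same spirit, and it lifts to modules the chain decomposition of polymatroids of Derksen and Fink \cite{DF}. Section 6 uses the kernel bundle method \cite{Laz}.

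\subsection*{Structure of the Paper}
Section 2 describes $X_k$ by sections, by invariants and as a blow-up, and proves the Cohen--Macaulay property. Sections 3 and 4 compute the Hilbert polynomial and the multi-degree. Section 5 constructs the counterexamples for $M_k$. Section 6 treats $\Gr(2,5)$ and finishes the proof of Theorem \ref{B}.

\section{Descriptions of $X_k(V_1,\dots,V_n)$}

Put $E=V^*$ and $U_i=V_i^\perp\subset E$, and let $\cS$ be the tautological subbundle on $G$. The map $f$ is given by the linear systems $P_i=U_i\wedge\bw^{k-1}E\subset\bw^kE$.

\subsection{Description by sections}
Consider any family of nonzero linear systems $P_1,\dots,P_n$ on a smooth projective variety. Choose a smooth projective birational model $W$ on which they define morphisms, and let $H_i$ be the pull-back of $\cO(1)$ under the $i$-th morphism. Put $H^a=\bigotimes_iH_i^{a_i}$, and let $P^a\subset H^0(W,H^a)$ be the span of all products with $a_i$ factors from $P_i$. Then $R=\bigoplus_{a\in\NN^n}P^a$ is the coordinate ring of the closure of the image of the joint map.

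\begin{defn}
A degree $a\in\NN^n$ is \emph{good} if $H^0(W,H^a)=P^a$ and $H^j(W,H^a)=0$ for $j>0$. The family is \emph{good} if all degrees are good.
\end{defn}

Goodness does not depend on $W$, so it is a birational notion. It passes to subfamilies and, by the K\"unneth formula, to products of varieties. We will use Boutot's theorem \cite{Bo}: in characteristic zero, a finitely generated subring that is a direct summand of a ring with rational singularities has rational singularities.

\begin{lemma}\label{rational}
Suppose that the joint map is birational onto its image. Then the family is good if and only if $R$ has rational singularities. In that case, for every subfamily, the coordinate ring and the closure of the image have rational singularities, and the Hilbert function is the polynomial $\chi(W,H^a)$.
\end{lemma}

\begin{proof}
The map $\Spec_W\bigoplus_aH^a\to\Spec R$ is a resolution of singularities, and the cohomology of the structure sheaf of its source is $\bigoplus_aH^*(W,H^a)$. This gives the equivalence. The ring of a subfamily is a direct summand of $R$, and an open subset of its spectrum is a torus bundle over the closure of the image.
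\end{proof}

The next lemma also follows from \cite{Li,Br}, but the direct proof is short.

\begin{lemma}\label{linear}
On $\PP(V)$, every family of nonzero subspaces $U_i\subset V^*$ is good.
\end{lemma}

\begin{proof}
Use induction on $\dim V$, and then on $|a|$. The degree $0$ is good because $W$ is rational. Suppose $a_i>0$. If $\dim U_i=1$, then $H_i$ is trivial and we may lower $a_i$. Otherwise a general $u\in U_i$ defines a smooth divisor $W'\in|H_i|$ containing no exceptional divisor. So $W'$ is a model of the hyperplane $u=0$, on which all $U_j$ remain nonzero. In the sequence
\[
0\to H^a\otimes H_i^{-1}\xrightarrow{\ u\ }H^a\to H^a|_{W'}\to0,
\]
the outer terms have no higher cohomology, and their sections are spanned by products. The same therefore holds for the middle term.
\end{proof}

\subsection{Description by invariants}
Let $S$ be the ring of polynomial functions of $(v_1,\dots,v_k)\in V^k=\Hom(K^k,V)$. Let $I_i\subset S$ be the ideal generated by the linear forms $u(v_l)$ with $u\in U_i$ and $1\le l\le k$, and put $I^a=\prod_iI_i^{a_i}$. For $e_1,\dots,e_k\in E$, define the bracket $[e_1,\dots,e_k]=\det(e_j(v_l))$. The space $A_t=H^0(G,\cO(t))$ consists of the $SL_k$-invariants of degree $kt$ in $S$, and $P_i\subset A_1$ is spanned by the brackets with an entry in $U_i$.

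\begin{prop}\label{invariants}
We have $P^a=I^a\cap A_{|a|}$.
\end{prop}

\begin{proof}
The left side is clearly contained in the right. Put $t=|a|$. Choose $kt$ elements of $E$, of which $t$ are marked, with $a_i$ of the marked ones taken from $U_i$. Each choice defines an equivariant multiplication map from the $kt$-th tensor power of the standard representation of $SL_k$ to $S$. The images of these maps span $(I^a)_{kt}$. By complete reducibility and the first fundamental theorem of invariant theory, $I^a\cap A_t$ is therefore spanned by products of $t$ brackets that use each chosen element once.

If some bracket has no marked entry, then another has at least two. Let $e_1$ be one of these two, and let the unmarked bracket be the second factor in the exchange relation
\[
[e_1,e_2,\dots,e_k]\,[e'_1,\dots,e'_k]=\sum_{j=1}^k[e'_j,e_2,\dots,e_k]\,[e'_1,\dots,e'_{j-1},e_1,e'_{j+1},\dots,e'_k].
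\]
Every term on the right has fewer unmarked brackets. Repeating, we arrive at products with one marked entry in each bracket, and these lie in $P^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a)]
The multi-Rees algebra $\mathcal R=\bigoplus_aI^at^a$ is the coordinate ring of the family $E^k,U_1^k,\dots,U_n^k$ on $\PP(V^k)$. By Lemmas \ref{rational} and \ref{linear}, it has rational singularities. Let $GL_k$ act on $S$, and scale each $t_i$ by the inverse of the character of $A_1$. Proposition \ref{invariants} says that $R=\mathcal R^{GL_k}$. So $R$ has rational singularities by Boutot's theorem.

Now add the center $0$, which makes $f$ birational onto its image. Lemma \ref{rational} shows that the family $P_1,\dots,P_n$ is good, that $X_k$ has rational singularities, and that its Hilbert function is a polynomial.
\end{proof}

\subsection{Description as a blow-up}
In this subsection the characteristic is arbitrary. Let $\cI_i\subset\cO_G$ be the ideal generated by $P_i$. Let $\Gamma$ be the closure of the graph of $f$, which is the blow-up of $\prod_i\cI_i$.

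\begin{prop}\label{graph}
The variety $\Gamma$ is normal and Cohen--Macaulay. For $k\ge2$, the projection $\Gamma\to X_k$ is birational if $r([n])\ge2$, and is an isomorphism if $\bigcap_iV_i=0$.
\end{prop}

\begin{proof}
The linearly independent $k$-tuples form an open subset of $V^k$ that is smooth and surjective over $G$. On it $\cI_i$ pulls back to $I_i$, because $\cS^*\otimes\bw^{k-1}\cS^*\to\cO(1)$ is a perfect pairing. So $\Gamma$ pulls back to a $\mathbb G_m$-bundle over an open subset of $X_1(0,V_1^k,\dots,V_n^k)$. That variety is normal and Cohen--Macaulay by \cite{Li,Br}, and hence so is $\Gamma$.

Let $(L,x)\in\Gamma$, and view $x_i$ as a linear form on $P_i$, up to scale. There is a nonzero linear map $\psi_i:U_i\to L^*$ such that $x_i(u\wedge\eta)=\psi_i(u)\wedge\eta|_L$, and $\psi_i$ is proportional to the restriction map whenever $L\not\subset V_i$. Indeed, this holds on the graph and passes to limits.

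For $u\in U_i$ and $\theta\in\bw^{k-2}E$, the form $e\mapsto x_i(u\wedge\theta\wedge e)$ is a vector of $V$. Let $L(x)$ be the span of all these vectors, over all $i$. It is the sum of the hyperplanes $\ker\psi_i(u)\subset L$ with $\psi_i(u)\ne0$. So $L(x)=L$, unless these hyperplanes all coincide. If they do, the common hyperplane lies in every $V_i$, and $\dim(L\cap\bigcap_iV_i)\ge k-1$. This does not happen for general $L$ if $r([n])\ge2$, and never happens if $\bigcap_iV_i=0$. On the open subset of $X_k$ where $\dim L(x)=k$, the morphism $x\mapsto(L(x),x)$ inverts the projection.
\end{proof}

\section{Hilbert polynomial of $X_k(V_1,\dots,V_n)$}

We will resolve $I^a$ by ideals of nested arrangements. Put $I_F=\sum_{i\in F}I_i$. We use two results of Conca and Herzog \cite[Theorem 3.1 and Lemma 3.2]{CH}, valid in any characteristic. A product of $t$ nonzero ideals generated by linear forms has regularity $t$, and
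\begin{equation}\label{primary}
I^a=\bigcap_{\emptyset\ne F\subset[n]}I_F^{a(F)}.
\end{equation}
For a chain $\sigma$, with $F_0=\emptyset$, let
\[
I_\sigma=\prod_{j=1}^\ell I_{F_j}^{a(F_j\setminus F_{j-1})}=\bigcap_{j=1}^\ell I_{F_j}^{a(F_j)}.
\]
This is the ideal $I^a$ of the \emph{nested arrangement} of $\sigma$, in which $V_i$ is replaced by $\bigcap_{i'\in F_j}V_{i'}$ for $i\in F_j\setminus F_{j-1}$.

\begin{prop}\label{complex}
In any characteristic there is a $GL_k$-equivariant exact sequence of graded modules
\[
0\to I^a\to C_{n-1}\to\dots\to C_0\to0,\qquad C_s=\bigoplus_{\sigma:\ \ell=s+1}I_\sigma .
\]
\end{prop}

\begin{proof}
Deleting $F_\ell=[n]$ identifies the chains with the faces, including the empty one, of the order complex of proper nonempty subsets of $[n]$. This order complex is an $(n-2)$-sphere. Refining $\sigma$ shrinks $I_\sigma$, so $C_\bullet$ is a subcomplex of the augmented chain complex of the sphere with coefficients in $S$. Its top homology is $\bigcap_\sigma I_\sigma$, which is $I^a$ by \eqref{primary}. We prove that the other homology vanishes by induction on $n$, for arbitrary nonzero linear ideals. The case $n=1$ is trivial.

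Localize at a prime $\mathfrak p\not\supset I_{[n]}$, and put $F=\{i:I_i\subset\mathfrak p\}\subsetneq[n]$. If $F=\emptyset$, we get the whole chain complex of the sphere, which has homology only at the top. Otherwise $(I_\sigma)_{\mathfrak p}$ depends only on the part $\tau$ of $\sigma$ consisting of subsets of $F$. Filter the complex by the number of members of $\tau$. Let $F'$ be the largest member of $\tau$, or $\emptyset$ if there is none. The graded piece of $\tau$ is an ideal tensored with the augmented chain complex of the poset
\[
\Pi=\{J:\ F'\subset J\subsetneq[n],\ J\not\subset F\}.
\]
If $F'\ne F$, then $\Pi$ is contractible, by the inclusions $J\supset(J\setminus F)\cup F'\subset([n]\setminus F)\cup F'$ inside $\Pi$. If $F'=F$, then $\Pi$ is a sphere of dimension $n-|F|-2$. So the first page of the spectral sequence is the localized complex of the subfamily $F$, shifted by $n-|F|$. By induction its homology is in degree $n-1$.

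Discarding unused variables, we may assume that $I_{[n]}$ is the homogeneous maximal ideal $\mathfrak m$. The sequence in the statement then has homology of finite length, so its homology equals its hypercohomology with support in $\mathfrak m$. Each term is a sum of products of $|a|$ linear ideals. Hence $H^0_{\mathfrak m}$ of each term is zero, and $H^q_{\mathfrak m}$ vanishes in degrees $>|a|-q$. The homology thus vanishes in degrees $\ge|a|$. In lower degrees the terms themselves are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
We saw in Section 2 that the Hilbert function is a polynomial. Take $SL_k$-invariants of degree $k|a|$ in Proposition \ref{complex}. By Proposition \ref{invariants},
\[
\dim P^a=\sum_\sigma\varepsilon(\sigma)\dim(I_\sigma\cap A_{|a|}).
\]
Choose a basis $e_1,\dots,e_N$ of $E$ in which $e_1,\dots,e_{r(F_j)}$ span $\sum_{i\in F_j}U_i$ for every $j$. For the diagonal torus of $GL(E)$, the ideal $I_\sigma$ is the sum of the weight spaces of $S$ whose weight $\mu$ satisfies $\mu_1+\dots+\mu_{r(F_j)}\ge a(F_j)$ for all $j$. The weight $\mu$ subspace of $A_{|a|}$ has a basis indexed by the semistandard tableaux of content $\mu$ with $k$ rows of length $|a|$. Hence $\dim(I_\sigma\cap A_{|a|})=T_\sigma(a)$.
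\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(d)]
If $k=1$, then $X_1$ is normal and Cohen--Macaulay by \cite{Li,Br}. Also $P^a=(I^a)_{|a|}$, so the preceding computation works in any characteristic.

If $k\ge2$, then $X_k=\Gamma$ is normal and Cohen--Macaulay by Proposition \ref{graph}. Let $\cI^a$ and $\cI_\sigma$ be the ideal sheaves on $G$ that pull back to $I^a$ and $I_\sigma$. When all $a_i$ are large, the pushforward to $G$ and Proposition \ref{complex} give
\[
\chi(\Gamma,H^a)=\chi(G,\cI^a(|a|))=\sum_\sigma\varepsilon(\sigma)\,\chi(G,\cI_\sigma(|a|)).
\]
In the basis chosen above, $I_\sigma$ is a monomial ideal. So $\cO_G/\cI_\sigma$ is defined and flat over $\mathbb Z$, and each summand may be computed in characteristic zero. There the first equality, applied to the nested arrangement, identifies $\chi(G,\cI_\sigma(|a|))$ with its Hilbert polynomial $T_\sigma(a)$. The multi-degree is read off from the Hilbert polynomial, so the computation of the next section applies as well.
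\end{proof}

\section{Multi-degree of the closure of the image}

Put $D=k(N-k)$, and let $|m|=D$. We prove that, for every arrangement,
\begin{equation}\label{degree}
\int_Wc_1(H_1)^{m_1}\cdots c_1(H_n)^{m_n}=\sum_\sigma\varepsilon(\sigma)\Lambda_\sigma(m).
\end{equation}
With Proposition \ref{graph}, this gives Theorem \ref{A}(c). By Riemann--Roch, the left side is $m!$ times the coefficient of $a^m$ in $\chi(W,H^a)$. By Section 3, this polynomial is the signed sum of the corresponding polynomials of the nested arrangements. So \eqref{degree} follows from the next lemma.

\begin{lemma}
For the nested arrangement of $\sigma$, the left side of \eqref{degree} is $\Lambda_\sigma(m)$.
\end{lemma}

\begin{proof}
List the $D$ factors as $h_1,\dots,h_D$, taking first those with index in $F_1$, then those with index in $F_2\setminus F_1$, and so on. In a suitable basis of $E$, the center belonging to $h_p$ is $\{e_1=\dots=e_{r_p}=0\}$, where $r_1\le\dots\le r_D$.

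We work on the bundle $\Fl\to G$ of complete flags $L_1\subset\dots\subset L_k=L$. Put $x_l=c_1((L_l/L_{l-1})^*)$ and $z=x_1+\dots+x_k$. Let $\xi_1,\xi_2,\dots$ be the periodic sequence $x_1,\dots,x_k,x_1,\dots$. For $\alpha=ks+l$ with $0\le l<k$, let $Y_\alpha\subset\Fl$ be the locus where $e_1,\dots,e_s$ vanish on $L$ and $e_{s+1}$ vanishes on $L_l$. These loci pull back to nested coordinate subspaces of $V^k$. Thus $Y_{\alpha+1}$ is a smooth, possibly empty, divisor of class $\xi_{\alpha+1}$ in $Y_\alpha$. The base scheme of $h_p$ is $Y_{kr_p}$.

For $\alpha<kr_p$, let $\tilde Y_\alpha$ be obtained from $Y_\alpha$ by blowing up the nested subvarieties $Y_{kr_q}$ with $q\ge p$, smallest first. Let $\Phi_p(\alpha)$ be the pushforward to $\Fl$ of $h_p\cdots h_D\cap[\tilde Y_\alpha]$. By the projection formula, further blow-ups do not change this class. The equation of $Y_{\alpha+1}$ and the ideal of $Y_{kr_p}$ both vanish to order exactly one along each exceptional divisor. So on $\tilde Y_\alpha$ we have $h_p=(z-\xi_{\alpha+1})+[\tilde Y_{\alpha+1}]$, where $\tilde Y_{\alpha+1}$ is the strict transform, and the last term is absent if $\alpha+1=kr_p$. With the same convention,
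\[
\Phi_p(\alpha)=(z-\xi_{\alpha+1})\,\Phi_{p+1}(\alpha)+\Phi_{p+1}(\alpha+1),\qquad
\Phi_{D+1}(\alpha)=\xi_1\cdots\xi_\alpha .
\]

For a word $w\in[k]^D$, let $\alpha_p(w)$ be the length of the longest prefix of $12\cdots k\,12\cdots k\cdots$ that is a subsequence of $w_1\cdots w_p$. At each step exactly one letter increases this number, and the variables of the other letters add up to $z-\xi_{\alpha+1}$. The recursion therefore gives
\[
\Phi_1(0)=\sum_{w\in\Omega}x_{w_1}\cdots x_{w_D},\qquad
\Omega=\{w:\ \alpha_p(w)<kr_p\text{ for all }p\}.
\]
The condition defining $\Omega$ is the subsequence condition in the definition of $\Lambda_\sigma(m)$.

Finally we expand in Schur functions. Match letters $i$ with later letters $i+1$, like parentheses. The Lascoux--Sch\"utzenberger operators change one unmatched $i$ into $i+1$, or the reverse. If a set of words is stable under these operators, its generating function is the sum of the Schur functions of the contents of its lattice words \cite[Chapter 5]{Lo}. Now the segment from a letter $i$ to a later letter $i+1$ always contains a matched pair. So the operators preserve the property that a given prefix contains $(12\cdots k)^r$. Since they come in mutually inverse pairs, $\Omega$ is stable. Among the Schur functions of degree $D$ in $x_1,\dots,x_k$, the one of shape $k\times(N-k)$ has integral $1$ on $G$ and the others have integral $0$. This proves the lemma.
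\end{proof}

\begin{example}\label{lines}
Consider lines in $\PP^3$, projected from distinct points carrying weights $m_i>0$ with $|m|=4$. By duality, $r(F)$ is the dimension of the vector space spanned by the points in $F$. The lattice words are $1122$ and $1212$. The first forbids chains containing a singleton of weight $\ge3$. The second forbids chains containing a singleton of weight $\ge2$, and forbids all chains if the points are collinear. The signed count of all chains is $1$, and so is the signed count of the chains containing a given singleton. Hence \eqref{degree} equals
\[
\begin{cases}
0&\text{if some }m_i\ge3,\\
2&\text{for four non-collinear points,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{example}

\section{Counterexamples for $M_k(V_1,\dots,V_n)$}

This section proves the negative parts of Theorem \ref{B}.

\begin{prop}\label{counter}
Let $2\le k\le N-3$.
\begin{enumerate}
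\item[(a)] There are two arrangements in which corresponding iterated sums and intersections have equal dimensions, but whose varieties $M_k$ have different multi-degrees.
\item[(b)] If $N\ge6$, there is an arrangement for which $M_k$ is neither normal nor Cohen--Macaulay.
\end{enumerate}
\end{prop}

Replacing $V$ and all $V_i$ by $V\oplus K$ and $V_i\oplus K$ does not change $M_k$. So it is enough to treat $N=k+3$, together with $(k,N)=(2,6)$ for part (b).

We take $V_1,\dots,V_n$ of dimension $N-k-1$, and study $M=M_k(0,V_1,\dots,V_n)$. The hyperplanes containing $V_i$ form a space $\PP^k$. Let
\[
Y=\{(L,B_1,\dots,B_n):\ B_i\text{ is a hyperplane containing }L+V_i\}\subset G\times(\PP^k)^n.
\]
This is the zero scheme of a section of a vector bundle of rank $kn$, so its components have dimension at least $\dim G$. Its fiber over $L$ is a product of projective spaces of total dimension $\delta(L)=\sum_i\dim(L\cap V_i)$. The map $Y\to G$ is an isomorphism over the locus $\delta=0$, and $M$ is the component of $Y$ that dominates $G$. Call a stratum of $G$ \emph{small} if $\delta$ is smaller than its codimension at each of its points. No generic point of $Y$ lies over a small stratum.

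\begin{lemma}\label{link}
Let $G^\circ\subset G$ be open, and let $Z',Z''\subset G^\circ$ be closed subvarieties of codimension $n$ on which $\dim(L\cap V_i)=1$ for all $i$. Suppose that $Z'\cap Z''$ is nonempty of codimension $n+2$, and that the rest of the locus $\delta>0$ in $G^\circ$ is a finite union of small strata. Then $M$ is neither normal nor Cohen--Macaulay.
\end{lemma}

\begin{proof}
Over $G^\circ$, the scheme $Y$ is a local complete intersection. Its components are $M$ and two $(\PP^1)^n$-bundles $Y'$, $Y''$ over $Z'$, $Z''$. Let $\cO$ be its local ring at a generic point of $Y'\cap Y''$. This is a two-dimensional Gorenstein ring, and $Y'\cup Y''$ has disconnected punctured spectrum there. By Hartshorne's theorem \cite{Ha}, a local ring of depth at least two has connected punctured spectrum. So $M$ passes through this point. Let $\mathfrak p\subset\cO$ be its prime ideal.

The ring $\cO$ is reduced at $\mathfrak p$ and has no embedded primes, so $\cO/(0:\mathfrak p)$ is supported exactly on $Y'\cup Y''$. By Hartshorne's theorem it is not Cohen--Macaulay. In a Gorenstein local ring, if $\cO/\mathfrak p$ is Cohen--Macaulay of dimension $\dim\cO$, then so is $\cO/(0:\mathfrak p)$ \cite{PS}. Hence $\cO/\mathfrak p$ is not Cohen--Macaulay. Being two-dimensional, it is not normal either.
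\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
First let $N=k+3$. Fix a four-dimensional subspace $B\subset V$, and let the $V_i$ be pairwise skew lines in $\PP(B)=\PP^3$. The locus where $\dim(L\cap B)=e$ has codimension $e(e-1)$, if it is nonempty, and is a fiber bundle over $\Gr(e,B)$. So the locus $\delta>0$ is stratified as follows.
\[
\begin{array}{l|c|c}
\PP(L\cap B)&\text{codimension}&\delta\\\hline
\text{a point of some }V_i&2&1\\
\text{one of the }V_i&6&2\\
\text{another line, meeting exactly }j\text{ of the }V_i&2+c_j&j\\
\text{a plane containing no }V_i&6&n\\
\text{a plane containing some }V_i&8&n+1\\
\PP(B)&12&2n
\end{array}
\]
Here $c_j$ is the codimension in $\Gr(2,B)$. We have $c_j=j$ for $j\le3$ and $c_j\ge3$ for $j\ge4$. For $j\ge4$, the value $3$ occurs only when the $j$ lines belong to one ruling of a quadric.

(a) Take $n=5$. If the five lines do not belong to one ruling, all strata are small and $Y=M$. If they do, the stratum with $j=5$ contributes a second component of dimension $\dim G$, and all other strata are small. In both cases $Y$ has the expected dimension. Its degree in the Segre--Pl\"ucker embedding is then given by a top Chern class, and is the same in both cases. So the degree of $M$ is strictly smaller in the second case. Yet in both cases the lattice of subspaces is $\{0,V_1,\dots,V_5,B\}$, with the same operations and dimensions.

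(b) Let $k\ge3$, and take six general lines $V_i$ meeting a fixed line $T\subset\PP(B)$. No five of them belong to one ruling, so they have finitely many common transversals. Let $G^\circ$ consist of the $L$ that contain no $V_i$ and no common transversal other than $T$. In $G^\circ$, put
\[
Z'=\{\dim(L\cap B)=3\},\qquad Z''=\{L\supset T\}.
\]
Both have codimension $6$. They meet where $\PP(L\cap B)$ is a plane through $T$, which has codimension $8$. All remaining strata are small, so Lemma \ref{link} applies.

Finally let $(k,N)=(2,6)$. Take four general planes $V_i$ through a point $T$ of $\PP(B)=\PP^3\subset\PP^5$. Let $G^\circ$ consist of the lines contained in no $V_i$, and put
\[
Z'=\{L\subset B\},\qquad Z''=\{L\supset T\}.
\]
Both have codimension $4$, and their intersection has codimension $6$. Any other line with $\delta>0$ meets $\PP(B)$ in one point, which lies on $j\le2$ of the planes. Such lines form strata of codimension $j+1$ with $\delta=j$. Lemma \ref{link} applies again.
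\end{proof}

The zero center plays no special role in (b). By the next lemma, all centers can be taken of dimension exactly $N-k-1$.

\begin{lemma}\label{replace}
Let $x\in M_k$ and $\dim V_i\le d\le N-k-1$. Replace $V_i$ by sufficiently many general $d$-dimensional subspaces $V_{ij}\supset V_i$. Then a neighborhood of $x$ is isomorphic to an open subset of the new variety $M_k$.
\end{lemma}

\begin{proof}
The map $\Gr(k,V/V_i)\dashrightarrow\prod_j\Gr(k,V/V_{ij})$ is defined at $x_i$, and $x_i=\bigcap_j(x_i+V_{ij}/V_i)$. On the open subset of the closure of its image where this intersection has dimension $k$, taking the intersection defines an inverse morphism. The resulting local isomorphism identifies the two varieties $M_k$.
\end{proof}

\section{The Grassmannian of lines in $\PP^4$}

In this section $k=2$ and $N=5$, and the $V_i$ are lines in $\PP^4$. Each target $\Gr(2,V/V_i)=\PP(U_i)$ is a plane, and $g$ is given by the three-dimensional systems $Q_i=\bw^2U_i$. The $i$-th map sends $L$ to the linear form $u_i\in U_i$ that defines the hyperplane $L+V_i$. We use the notation $W$, $H_i$ and $Q^a$ of Section 2.1, and choose $W$ with a morphism $\pi:W\to G$.

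\begin{thm}\label{P4}
For any lines $V_1,\dots,V_n$ in $\PP^4$, the family $Q_1,\dots,Q_n$ is good.
\end{thm}

We may assume that the lines are distinct. Before the proof we need two lemmas.

\begin{lemma}\label{few}
The family is good if all lines but at most one pass through a common point. It is also good if $n\le4$.
\end{lemma}

\begin{proof}
Let $v$ be the common point. Let $V'$ be the line that misses $v$, or any such line if there is none in the family. The map $G\dashrightarrow\Gr(2,V/v)\times\Gr(2,V/V')$ is birational, with inverse given by intersecting $L+v$ with $L+V'$. On $\Gr(2,V/v)$, the lines through $v$ become point centers. That family is good by duality and the proof of Theorem \ref{A}(a). The first claim follows.

So we may assume that $n\in\{3,4\}$ and that no three lines are concurrent. Take general $u_i\in U_i$ for $i=1,2,3$. They are independent, and any two of them are independent on the third line, because the lines are distinct and not concurrent. So their common zero set is a line $L$ that misses $V_1,V_2,V_3$. Thus $G\dashrightarrow(\PP^2)^3$ is birational, which settles $n=3$.

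Let $n=4$. For general $L$, the forms $u_1,\dots,u_4$ lie in the three-dimensional space $L^\perp$, and any three are independent. Up to scale they satisfy one linear relation, and all its coefficients are nonzero. This relation is a point of $\PP(\ker(\bigoplus_iU_i\to E))=\PP^6$, and it determines $L$. We obtain a birational map $G\dashrightarrow\PP^6$ that turns the four maps into linear projections. Lemma \ref{linear} applies.
\end{proof}

\begin{lemma}\label{five}
If $n=5$, the degree $a=(1,1,1,1,1)$ is good.
\end{lemma}

\begin{proof}
By Lemma \ref{few}, we may assume that no four lines are concurrent. Choose general $s_p\in Q_p$, and let $C\subset W$ be their common zero scheme, which is smooth of dimension one. Twist the Koszul complex of the $s_p$ by $H^a$. All terms other than $H^a$ involve at most four lines, so their degrees are good. It therefore suffices to show that $H^1(C,H^a)=0$ and that $Q^a\to H^0(C,H^a)$ is surjective.

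\emph{Step 1: degrees.} Put $d_p=\deg H_p|_C$. A general fiber of the $p$-th map is a model of $\Gr(2,B)$, for a general hyperplane $B\supset V_p$. On it the other four maps are the projections from the points $y_q=V_q\cap B$. No three of these points coincide, since no four lines are concurrent. By Example \ref{lines}, $d_p=2$ if the $y_q$ are distinct and not collinear, and $d_p=1$ otherwise.

As the $s_p$ vary, the curves $C$ form a $(\PP^1)^5$-bundle over $W$, which is irreducible. So all components of a general $C$ have the same degrees. In particular, if some $d_p=1$, then $C\cong\PP^1$.

\emph{Step 2: if all $d_p=2$, then $C$ is connected of genus one.} The description of $d_p$ shows the following.
\begin{enumerate}
\item[(i)] No three lines are concurrent.
\item[(ii)] No four lines are coplanar.
\item[(iii)] No line $V_p$ meets the other four.
\item[(iv)] The five lines have finitely many common transversals.
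\end{enumerate}
For (iv), suppose that there is an irreducible curve of transversals $L$. By (ii), for some $p$ the plane $L+V_p$ moves along a curve in $\PP(V/V_p)$. Then a general $B\supset V_p$ contains one of the transversals, and this transversal contains all four points $y_q$, a contradiction.

For $J\subset[5]$, let $Z_J\subset G$ be the set of lines that meet $V_p$ exactly when $p\in J$. We claim that $\dim Z_J\le5-|J|$ for $J\ne\emptyset$. For $|J|\le2$ this holds because the lines meeting $V_p$ form distinct irreducible fourfolds. For $|J|\ge3$, by (i), each $L\in Z_J$ joins two different points on two of the lines, so $\dim Z_J\le2$. If equality holds, the other lines of $J$ meet all joins of two fixed lines, and are therefore coplanar with them. By (ii) this is impossible for $|J|=4$. The case $|J|=5$ is (iv).

Let $\bar C\subset G$ be the linear section $s_1=\dots=s_5=0$. We show that it is a smooth curve. On $Z_\emptyset$ this is Bertini's theorem. Let $J\ne\emptyset$. The $s_p$ with $p\in J$ vanish on $Z_J$, and the other systems have no base points there. So $\bar C\cap Z_J$ is a finite set of smooth points of $Z_J$, cut out transversally by the $s_p$ with $p\notin J$. These points do not depend on the $s_p$ with $p\in J$. None of them is one of the lines $V_p$, by generality if $|J|\le4$ and by (iii) if $|J|=5$. It remains to see that at such a point $L$ the differentials $ds_p$, for $p\in J$, are independent.

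Let $v_p=L\cap V_p$, and let $w_p$ be the image of $V_p$ in $V/L$. Both are one-dimensional. The differential $ds_p$ is a general vector of the two-dimensional conormal space
\[
\cN_p=v_p\otimes w_p^\perp\subset L\otimes(V/L)^*=T^*_LG .
\]
By Rado's theorem, general vectors of the $\cN_p$ are independent provided that any $j$ of these spaces span a space of dimension at least $j$. By (i), among any three indices there are two with $v_p\ne v_q$, and then $\dim(\cN_p+\cN_q)=4$. This settles $j\le4$. Among five indices there are three different $v_p$. If all five spaces lay in $\cN_p\oplus\cN_q$, the third one would force $w_p=w_q$, and then all five $w$'s would be equal. The lines would be coplanar, contrary to (ii).

So $\bar C$ is a smooth curve. It is connected of genus one, since it is a linear section of codimension five and $\omega_G=\cO(-5)$. Both $C$ and $\bar C$ are the closure of the same curve in a common open subset of $W$ and $G$. Hence $C\cong\bar C$.

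\emph{Step 3: surjectivity.} In both cases $H^1(C,H^a)=0$, by degree. Each $Q_p$ cuts out on $C$ a base-point-free pencil of degree $d_p\le2$. For a line bundle $\mathcal A$, the map $H^0(\mathcal A)\otimes Q_p\to H^0(\mathcal A\otimes H_p)$ is therefore surjective when $H^1(\mathcal A\otimes H_p^{-1})=0$. If $C\cong\PP^1$, start with a pencil of degree one, which is complete, and multiply by the others in turn. If $C$ has genus one, all five pencils are complete. They are not all equal, because three non-concurrent lines already give a birational map on $W$, and hence a generically injective map on $C$. Start with two different pencils and multiply by the others in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P4}]
By the two lemmas, every degree with $|a|\le5$ is good. Let $\cS_i$ be the pull-back to $W$ of the tautological subbundle of $\Gr(2,V/V_i)$. Since $Q_i\cong V/V_i$, there is an exact sequence
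\[
0\to\cS_i\to Q_i\otimes\cO_W\to H_i\to0 .
\]
Put $\cM^a=\bigotimes_i\cS_i^{\otimes a_i}$. For $a\ne0$, consider the condition
\[
(*_a)\qquad H^j(W,\cM^a)=0\quad\text{for all }j\ge|a|.
\]
Tensoring the sequences gives a resolution of $H^a$. Its term in degree $s$ is a direct sum of bundles $\cM^b$ with $b\le a$ and $|b|=s$, and its last term is $\cM^a$. Suppose that $(*_b)$ holds for all nonzero $b\le a$ other than $a$. Since $H^j(W,\cO_W)=0$ for $j>0$, the hypercohomology spectral sequence gives
\[
H^0(W,H^a)/Q^a\cong H^{|a|}(W,\cM^a),\qquad
H^j(W,H^a)\cong H^{|a|+j}(W,\cM^a)\quad(j>0).
\]
So under this assumption, $a$ is good if and only if $(*_a)$ holds. By induction, $(*_a)$ holds for $|a|\le5$. It holds for $|a|\ge7$ because $\dim W=6$.

Let $|a|=6$. The natural maps $\pi^*\cS\to\cS_i$ are generically isomorphisms. By Serre duality and $\pi_*\omega_W=\omega_G$,
\[
H^6(W,\cM^a)^*=H^0\big(W,\omega_W\otimes(\cM^a)^*\big)\subset H^0\big(G,\omega_G\otimes(\cS^*)^{\otimes6}\big).
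\]
The rulings of quadric surfaces are conics that cover $G$. On such a conic, $\cS^*\cong\cO_{\PP^1}(1)^{\oplus2}$ and $\omega_G$ has degree $-10$. So the last space is zero. Thus $(*_a)$ holds for all $a\ne0$, and every degree is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The negative statements are Proposition \ref{counter}. A center of dimension $N-k$ has a point as its target and can be dropped. If $k=1$, then $M_k=X_1$. If $k\ge N-2$, the remaining centers have dimension at most one, so $M_k$ is a variety $X_{N-k}$ by duality. In both cases Theorem \ref{A} gives the positive statements.

Let $(k,N)=(2,5)$. Having rational singularities is a local property, so by Lemma \ref{replace} we may assume that all centers are lines. Adding three general lines makes $g$ birational onto its image. Theorem \ref{P4} and Lemma \ref{rational} now show that $M_2$ has rational singularities.
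\end{proof}

\end{document}
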